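\documentclass[number,3p,preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Def}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Steering and spooky action at a distance without the completeness assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We say that a bipartite state of a general probabilistic theory is ``spooky'' if no local
hidden-variable model reproduces it, and that it is a ``Schr\"odinger state'' if it steers every
ensemble of both its marginals. We prove that, in any finite-dimensional theory with unrestricted
effects, a Schr\"odinger state is spooky if and only if it is entangled. It then violates the CHSH
inequality, by an amount at least linear in the smallest weight of its marginal. The theory is not
assumed to be complete. We also construct two pure entangled states with a local model, which show
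that neither two-sided steering nor finite dimension can be dropped.
\end{abstract}
\begin{keyword}
general probabilistic theories \sep hidden variables \sep steering \sep Gisin's theorem
\end{keyword}
\maketitle

\section{Introduction}

The argument of Einstein, Podolsky and Rosen \cite{EPR} drew attention to two features of the pure
entangled states of Quantum Theory (QT). The first is steering: a measurement on one system can
prepare any ensemble of the marginal state of the other \cite{Schr,HJW}. The second is Bell
non-locality \cite{Bell}: by Gisin's theorem \cite{Gisin,GP}, each of these states violates the
Clauser--Horne--Shimony--Holt (CHSH) inequality \cite{CHSH}. Both facts are usually derived from the
Schmidt decomposition, which leaves open whether one of them is responsible for the other.

General Probabilistic Theories (GPT) provide a setting where this question can be asked. D'Ariano,
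Manessi and Perinotti \cite{DMP} proved that a \emph{complete} GPT is spooky exactly when it has a
pure state steering a non-trivial ensemble. Completeness means that no-signaling hidden variables
cannot refine the predictions of pure states. It thus excludes by hypothesis the models that a Bell
argument has to refute. The only non-classical example offered in Ref.~\cite{DMP} is QT, on the basis
of a theorem \cite{CR} whose assumptions have since been debated \cite{Landsman}.

Later work has linked steering to Bell inequalities for particular states. The maximally entangled
states of regular polygons were analyzed in Ref.~\cite{Janotta}. Stevens and Busch \cite{SB},
extending Ref.~\cite{WPF}, showed that if \emph{every} state of a system can be fully steered, then
two incompatible binary tests violate CHSH on \emph{some} state (see also Ref.~\cite{Jencova}). Such
tests exist whenever the state space is not a simplex \cite{Plavala}. In that argument the marginal
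is the output of an optimization, so it does not decide whether a given steering state is non-local.
It is also known that any two non-classical systems can be entangled \cite{ALPP1,ALPP2}, which is
again a statement about the existence of a state.

The present Letter proves Gisin's theorem for the steering states of an arbitrary finite-dimensional
GPT. Completeness is replaced by a property of the state alone, namely steering in Schr\"odinger's
original, unrestricted sense. We show that such a state violates CHSH as soon as it is entangled,
whatever its marginal and whatever the shape of the state space, and we bound the violation from
below. We then draw consequences for theories with purification and for contextuality. Finally, we
delimit the theorem with two counterexamples, one with one-sided steering and one in infinite
dimension.

\section{Hidden variables and spooky states}

Let two observers perform tests $\{a_i\}$ and $\{b_j\}$ on a state $\omega$, and let $\omega(a_i,b_j)$
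be the probability of the outcomes $i,j$. As in Ref.~\cite{DMP}, we consider Hidden Variable Theories
(HVT) in which the distribution $\mu$ of the variable $\lambda$ does not depend on the tests, and in
which there is no signaling at fixed $\lambda$. Such an HVT obeys Outcome Independence precisely when
it is a \emph{local model} \cite{Jarrett}, that is,
\begin{equation}\label{eq:local}
\omega(a_i,b_j)=\int \Pr[i|\{a\},\lambda]\,\Pr[j|\{b\},\lambda]\,d\mu(\lambda).
\end{equation}
The response of each observer may depend in any way on the whole test that he or she performs.

\begin{Def}[Spooky state]
A bipartite state is spooky if some finite family of local tests admits no model of the form
\eqref{eq:local}. Otherwise it is local.
\end{Def}

For a finite family of tests the local probabilities form a polytope, whose vertices are the
deterministic assignments of outcomes \cite{Fine}. By compactness of the set of probability measures
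on such assignments, a local state has a single model valid for all tests.

In Ref.~\cite{DMP} spookiness is a property of a theory. Outcome Independence must fail on a pure
state, both in the theory and in every equivalent HVT whose predictions for pure states depend on
$\lambda$. For two observers this amounts to the existence of a pure spooky state. Indeed, such a
state defeats every HVT. Conversely, if all pure states are local, their models obey Outcome
Independence, and they either depend on $\lambda$ or coincide with the theory itself.

For a binary test $\{a,e_A-a\}$ put $\tilde a=2a-e_A$, where $e_A$ is the deterministic effect, and
similarly for $B$. Every local state satisfies the CHSH inequality
\begin{equation}\label{eq:chsh}
S(\omega):=\sup_{a,a',b,b'}\bigl[\omega(\tilde a,\tilde b)+\omega(\tilde a',\tilde b)
+\omega(\tilde a,\tilde b')-\omega(\tilde a',\tilde b')\bigr]\le 2 .
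\end{equation}

\section{Background on general probabilistic theories}

We use the standard convex framework \cite{Review}. Until Section~\ref{sec:limits} all systems are
finite-dimensional. The unnormalized states of a system form a closed, pointed, convex cone $C$
spanning a real vector space $V$. We write $x\le y$ for $y-x\in C$, and we order linear functionals by
their values on $C$. The deterministic effect $e$ is strictly positive on $C\setminus\{0\}$, and
$K=\{x\in C: e(x)=1\}$ is the set of normalized states. The system is \emph{classical} if $K$ is a
simplex. An \emph{effect} is a functional $0\le a\le e$, and a \emph{test} is a finite family of
effects with sum $e$. We adopt the no-restriction hypothesis, so that every test can be performed.

An \emph{ensemble} of $\rho\in K$ is a finite family of elements of $C$ with sum $\rho$. The
\emph{face} $K(\rho)$ is the set of $y\in K$ such that $ty\le\rho$ for some $t>0$. It is a compact
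convex set with $\rho$ in its relative interior. The state $\rho$ is \emph{internal} if $K(\rho)=K$.
Its \emph{smallest weight} is
\begin{equation}
p(\rho):=\max\{t: ty\le\rho\ \text{ for all } y\in K(\rho)\}>0 .
\end{equation}
For internal states this is the boundariness of Ref.~\cite{HSZ}. In QT it is the least non-zero
eigenvalue.

A state of $AB$ enters our arguments through its probabilities for local tests. These define a
bilinear form $\omega$, non-negative on pairs of effects, with $\omega(e_A,e_B)=1$. The conditional
state $\omega(a,\cdot)$ belongs to $C_B$, and the marginals are $\rho_A=\omega(\cdot,e_B)$ and
$\rho_B=\omega(e_A,\cdot)$. We call the state \emph{entangled} if this form is not a mixture of
products of states. Local tomography, by which the form determines the state, is assumed only where
stated.

\begin{Def}[Schr\"odinger state]
The state $\omega$ fully steers $B$ if for every ensemble $\{x_i\}$ of $\rho_B$ there is a test
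$\{a_i\}$ of $A$ with $\omega(a_i,\cdot)=x_i$. It is a Schr\"odinger state if it fully steers both $A$
and $B$.
\end{Def}

Full steering is the notion studied by Barnum, Gaebler and Wilce \cite{BGW}. Every pure bipartite
state of QT is a Schr\"odinger state.

\section{Spookiness, steering and classicality}

We first prove a theorem about a single system, and then transfer it to bipartite states. We need a
measure of how far a state space is from having a classical part. Let
\begin{equation}\label{eq:eta}
\eta(K):=\min_{v,a}\ \max_{y,f}\ \bigl[f(v)\,a(y)-f(y)\bigr]\ \ge 0,
\end{equation}
where $v,y\in K$, while $a,f$ are effects and $a(v)=1$. The extrema are attained by compactness.

\begin{lemma}\label{lem:split}
If $K$ is not a simplex, there is a direct sum decomposition
\begin{equation}\label{eq:split}
C=\mathbb R_+v_1\oplus\dots\oplus\mathbb R_+v_k\oplus C',\qquad k\ge0,
\end{equation}
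with $C'\neq\{0\}$ and $\eta(K')>0$, where $K'=K\cap C'$.
\end{lemma}

\begin{proof}
If $\eta(K)>0$, take $k=0$. Otherwise let $(v,a)$ attain the minimum in Eq.~\eqref{eq:eta}. For all
$y\in C$, every effect is non-negative on $y-a(y)v$, so this vector lies in $C\cap\ker a$. Hence
$C=\mathbb R_+v\oplus(C\cap\ker a)$, and we repeat the argument on the second summand. The process
cannot reach $\{0\}$, since $C$ would then be generated by a basis and $K$ would be a simplex.
\end{proof}

We fix one such decomposition and put $\eta_*(K):=\eta(K')>0$. For effects $f,f'$ and for
$0\le x,x'\le\rho$ consider the Clauser--Horne expression \cite{CH}
\begin{equation}
I(f,f';x,x'):=f(x)+f(x')+f'(x)-f'(x')-f(\rho)-e(x),
\end{equation}
and let $\Delta(\rho)\ge0$ be its maximum.

\begin{theorem}\label{thm:single}
If $K$ is not a simplex, every internal state $\rho$ satisfies
\begin{equation}
\Delta(\rho)\ \ge\ \tfrac13\,\eta_*(K)\,p(\rho)\ >\ 0 .
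\end{equation}
\end{theorem}

The idea is that the state of smallest weight is perfectly correlated with an effect. A perfect
correlation that respects the Clauser--Horne inequality must in turn come from a classical summand.
The first fact is familiar from Minkowski's measure of symmetry of convex bodies \cite{Grunbaum}. For
the second we use conic duality, which was applied to CHSH in a different way in Refs.~\cite{WPF,SB}.

\begin{proof}
Write $p=p(\rho)$, $\Delta=\Delta(\rho)$ and $t=\Delta/p$. We proceed in three steps.

\paragraph{A perfect correlation}
For $g\ge0$ let $\|g\|=\max_K g$. We have $sy\le\rho$ for all $y\in K$ if and only if
$s\|g\|\le g(\rho)$ for all $g\ge0$. Therefore
\begin{equation}\label{eq:pdual}
p=\min\{g(\rho): g\ge0,\ \|g\|=1\}.
\end{equation}
Let the effect $a$ attain this minimum, choose $v\in K$ with $a(v)=1$, and put $\sigma=\rho-pv\ge0$.
Then $a(\rho)=p$ and $a(\sigma)=0$. For every effect $f$ and every $0\le x\le\rho$, the inequalities
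$I(a,f;pv,x)\le\Delta$ and $I(e-a,e-f;\sigma,x)\le\Delta$ read
\begin{align}
(a-f)(x)&\le p\,[1-f(v)]+\Delta,\label{eq:one}\\
(f-a)(x)&\le f(\sigma)+\Delta.\label{eq:two}
\end{align}

\paragraph{Approximate splitting}
For any functional $h$, conic duality gives
\begin{equation}
\max_{0\le x\le\rho}h(x)=\min\{g(\rho): g\ge0,\ g\ge h\}.
\end{equation}
There is no gap and the minimum is attained, because $x=\rho/2$ is strictly feasible. Fix an effect
$f$ and take $h=a-f$. By Eq.~\eqref{eq:one} there is a functional $g$ with
\begin{equation}
g\ge0,\qquad g\ge a-f,\qquad g(\rho)\le p\,[1-f(v)]+\Delta .
\end{equation}
Since $g(v)\ge1-f(v)$, we get $g(\sigma)=g(\rho)-p\,g(v)\le\Delta$. By Eq.~\eqref{eq:pdual} we also get
\begin{equation}\label{eq:m}
m:=\|g\|\le g(\rho)/p\le1-f(v)+t .
\end{equation}
Let $y\in K$. As $py\le\rho$, we can apply Eq.~\eqref{eq:two} to the effect $g/m$ and to $x=py$. This
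yields
\begin{equation}
g(y)\le m\,a(y)+(1+m)\,t ,
\end{equation}
which holds trivially if $m=0$. Using $f\ge a-g$ and then Eq.~\eqref{eq:m}, we find
\begin{equation}
f(y)\ \ge\ (1-m)\,a(y)-(1+m)\,t\ \ge\ f(v)\,a(y)-(2+m)\,t .
\end{equation}
If $f(v)\ge t$, then $m\le1$ and so $f(v)a(y)-f(y)\le3t$. If $f(v)<t$, the same bound is obvious.
Since $f$ and $y$ are arbitrary, $\eta(K)\le 3t$. We have thus shown, for every system and every
internal state, that
\begin{equation}\label{eq:basic}
\Delta(\rho)\ge\tfrac13\,\eta(K)\,p(\rho).
\end{equation}

\paragraph{Removing the classical part}
Let $q\rho'$, with $\rho'\in K'$, be the component of $\rho$ in the summand $C'$ of
Eq.~\eqref{eq:split}. Projecting $py\le\rho$ on $C'$ for $y\in K'$, we see that $q>0$, that $\rho'$ is
internal in $K'$, and that $q\,p(\rho')\ge p$. Take $f,f',x,x'$ attaining $\Delta(\rho')$ in $K'$, and
extend $f,f'$ by zero on $v_1,\dots,v_k$. The extensions are effects of $K$, and
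$I(f,f';qx,qx')=q\,\Delta(\rho')$. Eq.~\eqref{eq:basic}, applied to $K'$, concludes the proof.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\omega$ be a Schr\"odinger state, or a state that fully steers $B$ and has an internal marginal
$\rho_B$. The following conditions are equivalent: i) $\omega$ violates the CHSH inequality; ii)
$\omega$ is spooky; iii) $\omega$ is entangled; iv) the face $K(\rho_B)$ is not a simplex. When they
hold,
\begin{equation}\label{eq:bound}
S(\omega)\ \ge\ 2+\tfrac43\,\eta_*\bigl(K(\rho_B)\bigr)\,p(\rho_B).
\end{equation}
\end{theorem}

\begin{proof}
The implication i)$\,\Rightarrow\,$ii) is Eq.~\eqref{eq:chsh}, and ii)$\,\Rightarrow\,$iii) holds
because a mixture of product states is a local model. For the other two, notice that
$0\le\omega(c,\cdot)\le\rho_B$ for every effect $c$ of $A$. All conditional states therefore lie in
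the cone over $K(\rho_B)$.

\paragraph{iii)$\,\Rightarrow\,$iv)}
Suppose that $K(\rho_B)$ is a simplex with vertices $y_i$. The coefficient of $y_i$ in
$\omega(c,\cdot)$ is linear in $c$ and non-negative on effects, so it equals $c(\xi_i)$ for some
$\xi_i\in C_A$. Hence $\omega=\sum_i\xi_i\otimes y_i$ is not entangled.

\paragraph{iv)$\,\Rightarrow\,$i)}
Regard $K(\rho_B)$ as a state space, in which $\rho_B$ is internal, and let $f,f',x,x'$ attain
$\Delta(\rho_B)$. Since $B$ is fully steered, there are effects $a,a'$ with $\omega(a,\cdot)=x$ and
$\omega(a',\cdot)=x'$. We claim that $B$ has an effect $b$ such that
\begin{equation}\label{eq:lift}
\omega(c,b)=f\bigl(\omega(c,\cdot)\bigr)\qquad\text{for all effects $c$ of $A$.}
\end{equation}
If $\rho_B$ is internal in $K_B$, take $b=f$. Otherwise $f$ is defined only on the span of the face,
and we use the steering of $A$. The right-hand side of Eq.~\eqref{eq:lift} is linear in $c$ and lies
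between $0$ and $c(\rho_A)$. It thus equals $c(\xi)$ for some $0\le\xi\le\rho_A$. Any test
$\{b,e_B-b\}$ that steers the ensemble $\{\xi,\rho_A-\xi\}$ then satisfies Eq.~\eqref{eq:lift}.

Define $b'$ from $f'$ in the same way. For these four effects the bracket in Eq.~\eqref{eq:chsh}
equals $2+4I(f,f';x,x')$. Theorem~\ref{thm:single} now gives Eq.~\eqref{eq:bound}.
\end{proof}

Notice that $\omega$ need not be pure, and that only two-element ensembles have been steered. The
linear dependence on $p$ in Eq.~\eqref{eq:bound} cannot be improved in general. Indeed, a pure state
of two qubits with marginal eigenvalues $p\le 1-p$ has $S=2\sqrt{1+4p(1-p)}=2+4p+O(p^2)$ \cite{HHH}.

\section{Purification and contextuality}

The first consequence of Theorem~\ref{thm:main} is the equivalence of Ref.~\cite{DMP}, now for each
individual state and with no assumption on the possible HVTs.

\begin{corollary}
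For a pure Schr\"odinger state of a locally tomographic composite, the following are equivalent: i)
the state is spooky; ii) it steers a non-trivial ensemble of two different states; iii) the
probabilities $p_{ij}$ of some pair of binary tests satisfy $p_{00}p_{11}\ne p_{01}p_{10}$.
\end{corollary}

\begin{proof}
We have $p_{00}p_{11}-p_{01}p_{10}=\omega(a_0,b_0)-a_0(\rho_A)\,b_0(\rho_B)$, so iii) says that
$\omega$ is not a product. Condition ii) says the same, since $\omega$ is a product exactly when all
conditional states are proportional to the marginal. Under local tomography a pure state is entangled
if and only if it is not a product. Theorem~\ref{thm:main} then applies.
\end{proof}

Schr\"odinger states are plentiful outside QT. Whenever $a\mapsto\omega(a,\cdot)$ is an order
isomorphism from the effect cone of $A$ onto $C_B$, the state $\omega$ is a Schr\"odinger state with
internal marginals. Every internal state of every system $B$ is the marginal of such an
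\emph{isomorphism state}, for a suitable $A$ \cite{BGW}. By Theorem~\ref{thm:main}, all isomorphism
states of non-classical systems violate CHSH.

Another source is the purification postulate \cite{CDP}. It requires every state to be the marginal of
a pure state, unique up to reversible transformations of the purifying system.

\begin{corollary}
Consider a causal GPT with purification, in which every ensemble is a preparation test. A pure
bipartite state violates CHSH if and only if the face of its marginal is not a simplex. The theory is
spooky if and only if one of its systems is not classical.
\end{corollary}

\begin{proof}
By Theorem 6 of Ref.~\cite{CDP}, given a purification of $\rho$, every preparation test with sum
$\rho$ is induced by a test on the purifying system. A pure bipartite state purifies both its
marginals, so it is a Schr\"odinger state, and Theorem~\ref{thm:main} gives the first claim. For the
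second, purify an internal state of a non-classical system. If instead all state spaces are simplices,
so are all their faces.
\end{proof}

A hidden-variable model of a single system is preparation non-contextual for $\rho$ if it assigns the
same distribution of $\lambda$ to all the ways of preparing $\rho$ \cite{Spekkens}. This is known to be
impossible for mixed states of a qubit \cite{Spekkens,Banik}.

\begin{corollary}
No internal state of a non-classical system has a preparation non-contextual model. Two binary
ensembles and two binary tests suffice to show this.
\end{corollary}

\begin{proof}
Take $f,f',x,x'$ with $I>0$. Such a model would give measures with
$\mu_x+\mu_{\rho-x}=\mu_{x'}+\mu_{\rho-x'}=\mu$. The densities $d\mu_x/d\mu$ and $d\mu_{x'}/d\mu$,
together with the responses for $f$ and $f'$, would form a model of the type \eqref{eq:local}. This
implies $I\le0$.
\end{proof}

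\section{Steering without spookiness}\label{sec:limits}

We now show that the hypotheses of Theorem~\ref{thm:main} are needed. In this section states are
identified with their bilinear forms. They are proved to be pure among all bipartite states, hence in
any locally tomographic composite that contains them.

\begin{theorem}\label{thm:frustum}
There is a pure entangled state of two finite-dimensional systems that fully steers $B$ and is local.
\end{theorem}

\begin{proof}
Let $K_A$ be the square $|s|,|t|\le1$. Its effect cone is generated by $(1\pm s)/2$ and $(1\pm t)/2$.
Let $K_B$ be the truncated pyramid
\begin{equation}
K_B=\{(x,y,z):\ 0\le z\le1,\ \ |x|,|y|\le1+z\}.
\end{equation}
Define $\omega$ as follows. The outcome $m=\pm1$ of the test $s$ has probability $1/2$ and leaves $B$
in the state $(m,m,0)$. The outcome $n=\pm1$ of the test $t$ has probability $1/2$ and leaves $B$ in
$(n,-n,0)$. Both ensembles average to $\rho_B=(0,0,0)$, so $a\mapsto\omega(a,\cdot)$ is a well-defined
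linear map. It takes the effect cone of $A$ bijectively onto the cone over the face $z=0$, which is
$K(\rho_B)$. Hence $\omega$ fully steers $B$.

Any summand of $\omega$ rescales the four conditional states, because they are pure. Their unique
linear relation forces the four factors to be equal. Thus $\omega$ is pure, and it is entangled since
it is not a product.

Expanding the effects in the four generators shows that every test of $A$ is a random choice between
$s$ and $t$, followed by classical processing. It is therefore enough to model these two tests. Let
$\lambda=(m,n)$ be uniformly distributed and let it fix their outcomes. Consider a test
$b_j=c_j+\alpha_jx+\beta_jy+\gamma_jz$ of $B$. Then $\sum_jc_j=1$, $\sum_j\alpha_j=\sum_j\beta_j=0$ and
$|\alpha_j|+|\beta_j|\le c_j$. The sum of the $b_j$ with $\alpha_j>0$ takes values in $[0,1]$ at
$(\pm2,0,1)$, whence $\sum_j|\alpha_j|\le1/2$. Likewise $\sum_j|\beta_j|\le1/2$. The intervals
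$[\,2|\alpha_j|-c_j,\ c_j-2|\beta_j|\,]$ are therefore non-empty, their lower ends have sum at most
$0$, and their upper ends have sum at least $0$. Choose $r_j$ in the $j$-th interval with
$\sum_jr_j=0$, and put
\begin{equation}
\Pr[j|m,n]=c_j+m(\alpha_j+\beta_j)+n(\alpha_j-\beta_j)+mn\,r_j .
\end{equation}
This equals $c_j+r_j+2m\alpha_j\ge0$ for $n=m$, and $c_j-r_j+2m\beta_j\ge0$ for $n=-m$, and it sums to
one over $j$. Its average over $n$ is $b_j(m,m,0)$, and its average over $m$ is $b_j(n,-n,0)$, as
required.
\end{proof}

In particular, the composite whose states are the mixtures of $\omega$ and of product states has a
pure steering state and no spooky state. Completeness thus cannot simply be deleted from the theorem
of Ref.~\cite{DMP}.

We turn to infinite dimension, in the usual base-norm framework \cite{DL}. A system is a Banach space
$V$ with a closed cone $C$ and a functional $e$, such that the unit ball of $V^*$ is the order interval
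$[-e,e]$. All elements of $[0,e]$ are effects. A bipartite state is a normalized bilinear form on
$V_A^*\times V_B^*$ whose conditional states lie in $C_A$ and $C_B$. It is entangled if it is not a
pointwise limit of mixtures of product states.

\begin{theorem}\label{thm:infinite}
There is a pure entangled Schr\"odinger state of two infinite-dimensional systems that is local.
\end{theorem}

We build the two systems by adding one effect at a time. Each new effect excludes some of the
ensembles that cannot be steered. It is so inefficient that a local model survives, much as in models
based on the detection loophole \cite{Pearle}.

Call \emph{stage} a triple $(E,F,\omega)$, where $E$ and $F$ are the spans of the effects of two
systems whose state spaces are polytopes, and $\omega$ is a state with internal marginals. We write
$P(a)=\omega(a,e_B)$ and $P(b)=\omega(e_A,b)$. The stage is \emph{$\kappa$-robust}, with $0<\kappa<1$,
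if $\omega=(1-\kappa)\chi+\kappa\,P\otimes P$ for a local state $\chi$. It is \emph{robust} if this
holds for some $\kappa$.

\begin{lemma}\label{lem:ext}
Let $(E,F,\omega)$ be a robust stage, $h_1,\dots,h_k\in E$ and $0<\delta\le1$. Let $\tau$ be the
maximum of $\sum_j\omega(h_j,b_j)$ over the tests $\{b_j\}_{j=1}^k$ in $F$. Then $\omega$ extends to a
robust stage $(E',F,\omega)$, where $E'=E\oplus\mathbb Rg$ has the same deterministic effect as $E$ and
its positive cone contains that of $E$, such that:
\begin{enumerate}
\item[(a)] $g\ge h_j$ for all $j$, and $P(g)=\tau+\delta$;
\item[(b)] every effect in $E'$ has the form $a+c-c'$, where $a$ is an effect in $E$, $c,c'\ge0$, and
$P(c),P(c')\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By linear programming duality there is a functional $\zeta$ on $F$ with $\zeta\ge\omega(h_j,\cdot)$
for all $j$ and $\zeta(e_B)=\tau$. Set $\omega(g,\cdot)=\zeta+\delta\rho_B$ and $g_j=g-h_j$. Then
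$\omega(g_j,\cdot)\ge\delta\rho_B$. Let $G=\max_jP(g_j)$, and choose $H\ge0$ with $h_j\le He_A$ for all
$j$.

Let the given stage be $\kappa$-robust, and choose $0<\kappa'<\kappa$ with $\kappa'G\le\delta$. Define
the form $\chi$ on $E'\times F$ by $\omega=(1-\kappa')\chi+\kappa'P\otimes P$. The functionals
$\gamma_j:=\chi(g_j,\cdot)$ are then positive. On $E\times F$ we have
\begin{equation}
\chi=(1-\varepsilon)\chi_1+\varepsilon\,P\otimes P,\qquad
\varepsilon=\frac{\kappa-\kappa'}{1-\kappa'},
\end{equation}
with $\chi_1$ local. Since $\rho_B$ is internal, there is $N>0$ with
$\gamma_0:=N\rho_B-\sum_{j=1}^k\gamma_j\ge0$. Put
\begin{equation}
M=H+N/\varepsilon+G/\delta ,
\end{equation}
and let the positive cone of $E'$ be generated by that of $E$, by $g_1,\dots,g_k$, and by $Me_A-g$. As
$P(g)\le G+H<M$, the functional $P$ is strictly positive on the non-zero generators, so the cone is
pointed. As $h_1\le g\le Me_A$, the effect $e_A$ lies in its interior. Hence $E'$ describes a system
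whose state space is a polytope, on which $P$ is an internal state, and (a) holds.

Any test in $E'$ can be written as
\begin{equation}
a_i'=d_i+\sum_{j=1}^k t_{ij}\,g_j+s_i\,(Me_A-g),
\end{equation}
with $d_i\ge0$ in $E$ and $t_{ij},s_i\ge0$. The coefficient of $g$ in $\sum_ia_i'=e_A$ vanishes, so
$\sum_{ij}t_{ij}=\sum_is_i=:s$. Choose a probability vector $\theta$ with $\sum_it_{ij}=s\theta_j$.
Then
\begin{equation}\label{eq:dec}
a_i'=a_i+\sum_{j=1}^k(t_{ij}-s_i\theta_j)\,g_j,\qquad
a_i:=d_i+s_i\Bigl(Me_A-\sum_{j=1}^k\theta_jh_j\Bigr).
\end{equation}
The $a_i$ sum to $e_A$ and satisfy $a_i\ge s_i(M-H)e_A$ in $E$. They thus form a test in $E$, and
$s\le1/(M-H)\le\delta/G$. Taking $c=\sum_jt_{ij}g_j$ and $c'=s_i\sum_j\theta_jg_j$ proves (b).

It remains to prove that $\chi$ is a local state. From Eq.~\eqref{eq:dec},
\begin{equation}\label{eq:model}
\chi(a_i',b)=(1-\varepsilon)\,\chi_1(a_i,b)+\varepsilon\sum_{j=0}^k\pi(i|j)\,\frac{\gamma_j(b)}{N},
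\end{equation}
where $\pi(i|0)=P(a_i)$ and, for $j\ge1$,
\begin{equation}
\pi(i|j)=P(a_i)+\frac N\varepsilon\,(t_{ij}-s_i\theta_j)\ \ge\ s_i\Bigl(M-H-\frac N\varepsilon\Bigr)\ \ge\ 0 .
\end{equation}
Moreover $\sum_i\pi(i|j)=1$. The first term of Eq.~\eqref{eq:model} has a local model because $\chi_1$
is local. The second is a local model with $\lambda=j$, because $\{\gamma_j/N\}_{j=0}^k$ is an ensemble
that does not depend on the test $\{a'_i\}$. The weight $\varepsilon$ does not depend on the test
either. So $\chi$ is non-negative on effects and local, and the new stage is $\kappa'$-robust.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
We divide the proof into four steps.

\paragraph{The sequence of stages}
Mix the state of Theorem~\ref{thm:frustum} with a small amount of a product of internal states. Then
mix the result with a small amount of the product of its own marginals. Since the separable states
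form a closed set, this gives a robust stage $(E_0,F_0,\omega)$ that is entangled.

At step $l\ge1$ apply Lemma~\ref{lem:ext} to side $A$ if $l$ is odd, and to side $B$ if $l$ is even. If
stage $n$ is $\kappa_n$-robust, we use $\delta_l=2^{-l}\min_{n<l}\kappa_n$. The unions
$E=\bigcup_nE_n$ and $F=\bigcup_nF_n$ have countable bases, which can be labeled in advance. We choose
the tuples $(h_1,\dots,h_k)$ so that, on each side, every finite tuple of vectors with rational
coordinates is used at infinitely many steps. The spaces $E$ and $F$ are ordered by the unions of the
cones. Any finite family of tests belongs to a single stage, so $\omega$ is local on $E\times F$.

\paragraph{Properties of the limit}
Let $\epsilon_n=2^{-n}\kappa_n\ge\sum_{l>n}\delta_l$. By repeated use of (b), for each effect $a\in E$
there is an effect $a_n\in E_n$ with
\begin{equation}\label{eq:approx}
|\omega(a-a_n,b)|\le\epsilon_n\qquad\text{for all effects } b\in F.
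\end{equation}
The same holds with the sides exchanged. Robustness gives $\omega(a_n,b_n)\ge\kappa_nP(a_n)P(b_n)$.
Hence, for all effects $a,b$ and all $n$,
\begin{equation}\label{eq:nozero}
\omega(a,b)\ \ge\ \kappa_n\bigl[P(a)P(b)-2\epsilon_n\bigr]-2\epsilon_n\ \ge\
\kappa_n\bigl[P(a)P(b)-2^{2-n}\bigr].
\end{equation}
For a functional $x$ on $E$ put $\|x\|=\sup\{|x(a)|:-e_A\le a\le e_A\}$, and similarly on $F$. We claim
the following, together with the statement obtained by exchanging the sides.

\smallskip\noindent
$(*)$ \emph{If $x_1,\dots,x_k$ are positive functionals on $E$ with sum $\rho_A$, there is a sequence
of tests $\{b_j^m\}_{j=1}^k$ in $F$ such that $\omega(\cdot,b_j^m)\to x_j$ in norm.}
\smallskip

Let $\mathcal T$ be the convex set of tuples $(\omega(\cdot,b_j))_{j=1}^k$ obtained from tests in $F$.
If the rational tuple $(h_j)$ is used at step $l$, then (a) gives
\begin{equation}
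\sum_jx_j(h_j)\le\sum_jx_j(g)=P(g)\le\sup_{\{b_j\}}\sum_j\omega(h_j,b_j)+\delta_l ,
\end{equation}
with the supremum over all tests in $F$. Since $l$ can be arbitrarily large, $\delta_l$ can be dropped.
The resulting inequality extends to all tuples, because both its sides are continuous on each $E_n^k$.
By the Hahn--Banach theorem, $(x_j)$ lies in the closure of $\mathcal T$ for pointwise convergence on
$E$. On the other hand, the effects of $F_n$ form a compact set, so by Eq.~\eqref{eq:approx} for side
$B$ the set $\mathcal T$ is totally bounded in norm. Its norm closure is therefore compact, and hence
pointwise closed. This proves $(*)$.

\paragraph{The systems and the state}
Let $V_A$ be the norm closure of $\{\omega(\cdot,b):b\in F\}$, let $C_A$ be the closure of
$\{\omega(\cdot,b):b\ge0\}$, and put $e_A(x)=x(e_A)$. Define $B$ symmetrically. For $f\in V_A^*$ let
$\hat f$ be the functional $b\mapsto f(\omega(\cdot,b))$ on $F$. The map $f\mapsto\hat f$ is linear and
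injective.

Let $y_1,\dots,y_k$ be positive functionals on $F$ with sum $\rho_B$. By $(*)$ there are tests
$\{a_j^m\}$ in $E$ with $\omega(a_j^m,\cdot)\to y_j$ in norm, so that $y_j\in C_B$. The functionals
$x\mapsto x(a_j^m)$ on $V_A$ have norm at most one and converge on a dense subspace. They thus converge
pointwise to a test $\{f_j\}$ of $A$, with $\hat f_j=y_j$. Every test of $A$ is obtained in this way,
by taking $y_j=\hat f_j$. Hence $f\mapsto\hat f$ is a bijection between the tests of $A$ and the
ensembles of $\rho_B$.

It also follows that every element of $[-e_A,e_A]$ has norm at most one. The converse holds because
$\|x\|=e_A(x)$ on $C_A$. So $A$, and likewise $B$, is a system in the sense specified above.

Define $\Omega(f,f')=f'(\hat f)$. Suppose that the effects $f$ and $f'$ are approximated as above by
$a^m\in E$ and $b^m\in F$. Norm convergence gives
\begin{equation}\label{eq:Omega}
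\Omega(f,f')=\lim_m\hat f'(a^m)=\lim_m\omega(a^m,b^m)=f(\hat f').
\end{equation}
Thus $\Omega$ is a state with conditional states $\hat f$ and $\hat f'$, and it fully steers both
systems. For any finite family of tests its probabilities are limits of local ones, so $\Omega$ is
local. It is entangled because its restriction to $E_0\times F_0$ is entangled. Both systems are
infinite-dimensional, by Theorem~\ref{thm:main} and because $V_A^*$ and $V_B^*$ embed in $V_B$ and
$V_A$ respectively.

\paragraph{Purity}
Let $\Omega=\Omega_1+\Omega_2$ be a sum of unnormalized states. By the bijection above there are linear
maps $T$ on $V_A^*$ and $T'$ on $V_B^*$, with $T$, $1-T$, $T'$ and $1-T'$ all positive, such that
\begin{equation}
\Omega(Tf,f')=\Omega_1(f,f')=\Omega(f,T'f').
\end{equation}
For effects $f,f'$, all the numbers $\Omega(T^j(1-T)^kf,f')$ are non-negative. By Hausdorff's moment
theorem \cite{Feller} there is then a unique positive measure $\nu_{f,f'}$ on $[0,1]$ whose $j$-th
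moment is $\Omega(T^jf,f')$ for every $j$. This measure is additive in $f$ and in $f'$, so
$\nu_{f,f'}\le\nu:=\nu_{e_A,e_B}$.

Suppose that $\nu$ is not concentrated at one point. Choose continuous functions
$\varphi,\psi:[0,1]\to[0,1]$ with $\varphi\psi=0$ and with positive $\nu$-integrals. Let
$\varphi_m,\psi_m$ be their Bernstein polynomials. Then $f_m=\varphi_m(T)e_A$ and $f_m'=\psi_m(T')e_B$
are effects, and
\begin{equation}
\Omega(f_m,f_m')=\int\varphi_m\psi_m\,d\nu\to0,\qquad
P(f_m)P(f_m')\to\int\varphi\,d\nu\int\psi\,d\nu>0 .
\end{equation}
For large $n$ this contradicts Eq.~\eqref{eq:nozero}, which passes to $\Omega$ by
Eq.~\eqref{eq:Omega}. Hence $\nu$ is concentrated at a point $c$, and so is every $\nu_{f,f'}$. It
follows that $\Omega_1=c\,\Omega$, and $\Omega$ is pure.
\end{proof}

\section{Conclusion}

In a finite-dimensional GPT with unrestricted effects, entanglement, spookiness and CHSH violation
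coincide for Schr\"odinger states. All three are decided by whether the face of the marginal is a
simplex. Gisin's theorem is therefore a consequence of Schr\"odinger's steering theorem and convexity,
and it needs neither Hilbert spaces nor completeness. The statement fails if only one side is steered
and its marginal is not internal. It also fails in infinite dimension, even for a pure state that
fully steers both sides.

Our results bypass the question of which theories are complete, and do not answer it. They also leave
open which further property of infinite-dimensional systems would restore the implication from
steering to spookiness.

\end{document}
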